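# Hardy spaces of Dirichlet operators on arbitrary open sets: the exact range and the exact geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}A\nabla$ carry Dirichlet boundary conditions on $\Omega\subset\mathbb R^n$. S. Yang and D. Yang identified $H^p_L$ with the geometric Hardy spaces for $p$ close to $1$, when $A$ is real and $\Omega$ is a bounded NTA domain. We give a necessary and sufficient condition, valid for every proper open set and for complex coefficients. For $\frac n{n+1}<p\le1$, the space $H^p_L$ equals Miyachi's space $H^p(\Omega)$ if and only if $p>\frac n{n+\delta_*}$, where $\delta_*$ is the critical exponent of Hölder continuity up to the boundary for $L^*$. The same condition characterizes the global gradient estimate with Hardy data. For real $A$, and for all $A$ in the plane, this range is nonempty exactly when the capacity density condition holds.

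## 1. Introduction

### Setting

Let $n\ge2$, let $\Omega\subsetneq\mathbb R^n$ be any nonempty open set, and put $d(x)=\operatorname{dist}(x,\Omega^c)$. Functions on $\Omega$ are extended by zero. Let $A:\Omega\to\mathbb C^{n\times n}$ be measurable, with $|A|\le\Lambda$ and $\operatorname{Re}A\xi\cdot\bar\xi\ge\Lambda^{-1}|\xi|^2$. Let $L$ be the operator on $L^2(\Omega)$ associated with
$$\mathfrak a(u,v)=\int_\Omega A\nabla u\cdot\overline{\nabla v}\qquad\text{on }V=W^{1,2}_0(\Omega).$$
For $0<p\le1$ we always write
$$\alpha=\frac np-n,\qquad \frac1q=\frac1p-\frac1n .$$

We use the definitions of [YY]. Put $Q_t=t^2Le^{-t^2L}$ and
$$S_Lf(x)=\Big(\int_0^\infty\!\!\int_{B(x,t)\cap\Omega}|Q_tf(y)|^2\frac{dy\,dt}{|B(x,t)\cap\Omega|\,t}\Big)^{1/2},\qquad x\in\Omega .$$

- $H^p_L$ is the completion of $\{f\in L^2(\Omega):\|f\|_{H^p_L}:=\|S_Lf\|_{L^p(\Omega)}<\infty\}$.
- Miyachi's space $H^p(\Omega)$ has quasi-norm $\|f^+\|_{L^p(\Omega)}$, where $f^+(x)=\sup_{t<d(x)/2}|\phi_t*f(x)|$. Here $0\le\phi\in C_c^\infty(B(0,1))$ is fixed and has integral $1$.
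- $H^p_r(\Omega)$ is the space of restrictions of $H^p(\mathbb R^n)$, with the quotient quasi-norm.

The identity $H^p_L=H^p(\Omega)$ means that the two quasi-norms, with the value $\infty$ allowed, are equivalent on $L^2(\Omega)$. By density this identifies the spaces.

If $\Omega$ is bounded, $L^{-1}f$ is the weak solution of the Dirichlet problem. In general, $\|\nabla L^{-1}f\|_X$ denotes the infimum of $\sup_k\|\nabla u_k\|_X$ over all sequences $u_k\in D(L)$ with $Lu_k\to f$ in $L^2$. If $L$ is invertible and $X$ is $L^q$ or $H^q(\mathbb R^n)$, Fatou's lemma shows that this is the usual quantity.

We use two conditions, each required for all balls $B=B(\xi,r)$ with $\xi\notin\Omega$ and $r>0$:
$$\text{(CDC)}\quad \operatorname{cap}(\overline B\setminus\Omega,2B)\ge cr^{n-2},\qquad\qquad\text{(MDC)}\quad|B\setminus\Omega|\ge c|B| .$$
Here $\operatorname{cap}(K,U)$ is the infimum of $\|\nabla\varphi\|_2^2$ over real $\varphi\in C_c^\infty(U)$ equal to $1$ near $K$. Bounded NTA domains satisfy (MDC), and (MDC) implies (CDC) by Poincaré's inequality.

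### Previous results

- Auscher and Russ [AR] proved $H^1_L=H^1_r(\Omega)$ on strongly Lipschitz domains. Bui, Duong and Ly [BDL] treated $p$ near $1$ for self-adjoint $L$ on doubling domains. Both assume Gaussian and Hölder bounds for the heat kernel.
- Yang and Yang [YY] treated real $A$ on bounded NTA domains. They proved Hölder bounds for the heat kernel of every order below some $\delta_0>0$, the identity $H^p_L=H^p(\Omega)=H^p_r(\Omega)$ for $\frac n{n+\delta_0}<p\le1$, and gradient estimates with Hardy data.
- Böhnlein, Ciani and Egert [BCE] showed, under a local version of (CDC), that such kernel bounds are equivalent to Hölder regularity of solutions and hold for real $A$.
- Bechtel and Böhnlein [BB] identified $H^1_L$ with Miyachi's space, assuming the kernel bounds, local (CDC), interior thickness of $\Omega$ and porosity of $\partial\Omega$. They showed by example that some fatness of $\Omega^c$ is needed. Both [BCE] and [BB] also treat mixed boundary conditions.
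- Shaabani [Sh] proved that $H^p(\Omega)=H^p_r(\Omega)$ for every $\Omega$ when $\frac n{n+1}<p<1$. For $p=1$ he proved that this holds if and only if, for some $\kappa>1$ and $c>0$,
$$|B(x,\kappa d(x))\setminus\Omega|\ge c\,d(x)^n\qquad(x\in\Omega).\tag{1.1}$$
- On the whole space $\mathbb R^n$, Auscher and Egert [AE] determined the exact interval of $p>\frac n{n+1}$ on which $H^p_L=H^p$, and related its lower endpoint to kernel regularity.

On proper open sets, these identifications of $H^p_L$ are sufficient conditions. To our knowledge, neither the exact range of $p$ nor the exact class of sets was known.

### New results

For a bounded open $U\subset\mathbb R^n$, let $\mathrm{Sol}^*(U)$ consist of the $u\in L^2(U)$ such that

- $\eta u\in V$ for all $\eta\in C_c^\infty(U)$, and
- $\mathfrak a(\varphi,u)=0$ for all $\varphi\in V$ with compact support in $U$.

These are the solutions of $L^*u=0$ in $U\cap\Omega$ with zero Dirichlet data on $U\cap\partial\Omega$. Define $\mathrm{Sol}(U)$ in the same way, using $\mathfrak a(u,\varphi)=0$.

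Write $N(u,B)=(|B|^{-1}\int_B|u|^2)^{1/2}$, and let $[\cdot]_{\delta,X}$ be the Hölder seminorm on $X$. For $0<\delta<1$ consider two properties.

**$(H_\delta)$** For every ball $B$ of radius $r$, each $u\in \mathrm{Sol}^*(B)$ has a representative that vanishes at every point of $\frac12B\setminus\Omega$ and satisfies $[u]_{\delta,\frac12B}\le Cr^{-\delta}N(u,B)$.

**$(G_\delta)$** For all $t>0$ and $g\in L^2(\Omega)$, the function $e^{-t^2L^*}g$ has a representative that vanishes at every point of $\Omega^c$ and satisfies $[e^{-t^2L^*}g]_{\delta,\mathbb R^n}\le Ct^{-\delta-n/2}\|g\|_2$.

Let $\delta_*\in[0,1]$ be the supremum of the $\delta$ for which $(H_\delta)$ holds, with $\delta_*=0$ if there is none.

**Theorem A.** *Let $\frac n{n+1}<p\le1$. For every $\Omega$ and $A$ as above, the following are equivalent.*

*(a) $p>\frac n{n+\delta_*}$, that is, $\alpha<\delta_*$.*

*(b) $(G_\delta)$ holds for some $\delta\in(\alpha,1)$.*

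*(c) $H^p_L=H^p(\Omega)$.*

*(d) $\|\nabla L^{-1}f\|_{L^q}\le C\|f\|_{H^p(\Omega)}$ for all $f\in L^2(\Omega)\cap H^p(\Omega)$.*

For $p<1$ one may replace $H^p(\Omega)$ by $H^p_r(\Omega)$, by [Sh]. If $\delta_*<1$, both (c) and (d) fail at the endpoint $p=\frac n{n+\delta_*}$, even when $(H_{\delta_*})$ holds. In particular, the identity at $p=1$ always extends to some $p<1$.

**Theorem B.**

1. *If $\delta_*>0$, then (CDC) holds. The converse is true if $A$ is real or $n=2$.*
2. *Suppose $A$ is real or $n=2$. Then*
$$\text{(CDC)}\iff H^1_L=H^1(\Omega)\iff H^p_L=H^p(\Omega)=H^p_r(\Omega)\ \text{ for some }p\in(\tfrac n{n+1},1),$$
$$\text{(MDC)}\iff H^1_L=H^1(\Omega)=H^1_r(\Omega).$$
3. *Suppose $A$ is real, and extend the heat kernel by $K_t(x,y)=0$ for $y\notin\Omega$. Then $\delta_*$ is the supremum of the $\delta\in(0,1)$ for which*
$$|K_t(x,y)-K_t(x,y')|\le Ct^{-n/2}\Big(\frac{|y-y'|}{\sqrt t}\Big)^\delta e^{-c|x-y|^2/t}\tag{1.2}$$
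*holds for all $t>0$, $x\in\Omega$ and $y,y'\in\mathbb R^n$ with $|y-y'|\le\sqrt t/2$.*

**Theorem C.** *Let $\Omega$ be bounded and $0<p\le\frac n{n+1}$. Then $H^p_L\ne H^p(\Omega)$ whenever $A=I$ or $\dim_H\partial\Omega\le\frac np-2$.*

Theorems A and C therefore settle every $p\in(0,1]$ for the Laplacian on any bounded open set, and for any $A$ on a bounded Lipschitz or chord-arc domain. We do not decide the remaining cases with $p\le\frac n{n+1}$.

The gradient estimates of [YY, Theorem 1.3(ii),(iii)] need no geometric hypothesis.

**Theorem D.** *For every $\Omega$, every $A$ and all $f\in L^2(\Omega)$, with $C=C(n,p,\Lambda,\phi)$:*

1. *$\|f\|_{H^p(\Omega)}\le C\|f\|_{H^p_L}$ if $\frac n{n+1}<p\le1$;*
2. *$\|\nabla L^{-1}f\|_{H^q(\mathbb R^n)}\le C\|f\|_{H^p_L}$ if $\frac n{n+2}<p\le1$, where $H^q=L^q$ for $q>1$.*

There are two main new steps. Proposition 3.1 handles the area function on sets that need not be doubling. Proposition 5.1 turns an estimate at the exponent $\alpha$ into decay of solutions at a strictly larger exponent. It ends with an argument in the spirit of Datko's stability theorem [Da].

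## 2. Preliminaries

Implicit constants depend on $n,\Lambda,p,\phi$ and on the parameters in the hypotheses in force. All hypotheses are invariant under dilation of $(\Omega,A)$, so we may normalize one length to be $1$. Cutoff functions are smooth, take values in $[0,1]$, and have the natural gradient bound. $M$ is the uncentered Hardy–Littlewood maximal operator.

For a ball $B$ of radius $r$, put $U_0=2B$ and $U_j=2^{j+1}B\setminus2^jB$ for $j\ge1$. Hölder's inequality gives
$$\|h\|_s^s\lesssim\sum_{j\ge0}(2^jr)^{n(1-s/2)}\|h\|_{L^2(U_j)}^s\qquad(0<s\le2).\tag{2.1}$$

### The semigroup

The operator $L$ is m-accretive and sectorial. It is injective, since $Lu=0$ forces the zero extension of $u$ to be constant. The following standard facts hold for $L$ and $L^*$ on any open set; see [Mc], [Ou] and [BCE, §2].

- $\|(tL)^ke^{-tL}\|_{2\to2}\le C_k$.
- $\int_0^\infty\|Q_tf\|_2^2\frac{dt}t\lesssim\|f\|_2^2$, and $f=8\int_0^\infty Q_t^2f\frac{dt}t$ in $L^2$.
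- (Davies–Gaffney.) Each of $T_t=e^{-t^2L},\ t\nabla e^{-t^2L},\ Q_t$ satisfies $\|1_YT_t1_X\|_{2\to2}\le Ce^{-c\operatorname{dist}(X,Y)^2/t^2}$.

### Tent spaces

For $F$ on $\mathbb R^n\times(0,\infty)$ let
$$\mathcal A_\kappa F(x)^2=\int_0^\infty\!\!\int_{B(x,\kappa t)}|F|^2\frac{dy\,dt}{t^{n+1}},\qquad \mathcal A=\mathcal A_1,\qquad\|F\|_{T^p}=\|\mathcal AF\|_{L^p(\mathbb R^n)}.$$
Then $T^2=L^2(dy\,dt/t)$ and $\|\mathcal A_\kappa F\|_p\lesssim_\kappa\|F\|_{T^p}$. For $p\le1$, each $F\in T^p\cap T^2$ has a decomposition
$$F=\sum_i\lambda_iF_i\ \text{ in }T^2,\qquad\|\lambda\|_{\ell^p}\lesssim\|F\|_{T^p}.\tag{2.2}$$
Here $F_i$ vanishes where $F$ does, is supported in $B_i\times(0,r_i]$ for a ball $B_i$ of radius $r_i$, and satisfies $\|F_i\|_{T^2}\le r_i^{n/2-n/p}$. See [CMS] and [HMM].

### Atoms

An *atom on a ball $B$* of radius $r$ is a function $a\in L^2(\Omega)$ that vanishes outside $B$, satisfies $\|a\|_2\le r^{-\alpha-n/2}$, and has integral zero if $B\subset\Omega$. Note that $\|a\|_1\lesssim r^{-\alpha}$.

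We have
$$\|a\|_{H^p(\Omega)}\lesssim1\qquad\text{if }B\not\subset\Omega\ \text{ or }\ p>\tfrac n{n+1}.\tag{2.3}$$
If $B\subset\Omega$, then $a$ is a multiple of a classical atom and (2.3) is standard. If $B=B(x_0,r)\not\subset\Omega$, then $d(x)\le|x-x_0|+r$. So $a^+(x)\ne0$ forces $|x-x_0|<r+\frac12(|x-x_0|+r)$, that is, $x\in3B$. Now use $a^+\lesssim Ma$ and Hölder's inequality.

Let $\frac n{n+1}<p\le1$. Miyachi's theorem ([Mi], restated in [YY, Lemma 2.3]) gives for each $f\in H^p(\Omega)$ a decomposition into atoms
$$f=\sum_i\lambda_ia_i\ \text{ in }\mathcal D'(\Omega),\qquad\|\lambda\|_{\ell^p}\lesssim\|f\|_{H^p(\Omega)}.\tag{2.4}$$
Indeed, the atoms without cancellation in that theorem live on balls with $4B\not\subset\Omega$, so they are bounded multiples of our atoms on $4B$.

### Solutions

Let $u$ belong to $\mathrm{Sol}(U)$ or $\mathrm{Sol}^*(U)$. Testing with $\eta^2u$ gives Caccioppoli's inequality
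$$\|\nabla(\eta u)\|_2\lesssim\|u\nabla\eta\|_2\qquad(\eta\in C_c^\infty(U)\text{ real}).\tag{2.5}$$

**Lemma 2.1.** *Let $B$ have radius $r$, let $v\in\mathrm{Sol}(B)$ and $s>0$. Then*
$$N(v,\tfrac12B)+rN(\nabla v,\tfrac12B)\lesssim_s r^{-n/s}\|v\|_{L^s(B)}.$$

*Proof.* Take $r=1$ and $\sigma=\frac{2n}{n-1}$. Let $\eta\in C_c^\infty(B)$ be a cutoff equal to $1$ on $\frac34B$. For an integer $k\ge2$ define $\tau$ by $\frac12=\frac{k-1}{k\sigma}+\frac1{k\tau}$, and choose $k$ so large that $\tau\le s$. By Sobolev's inequality, (2.5) and Hölder's inequality,
$$\|\eta^kv\|_\sigma\lesssim\|\nabla(\eta^kv)\|_2\lesssim\|\eta^{k-1}v\|_2\le\|\eta^kv\|_\sigma^{1-1/k}\|v\|_{L^\tau(B)}^{1/k}.$$
Hence $\|v\|_{L^2(\frac34B)}\lesssim\|v\|_{L^s(B)}$. Apply (2.5) once more for the gradient. ∎

Let $c_B(u)$ be the mean of $u$ over $B$ if $B\subset\Omega$, and $0$ otherwise. Define the seminorm
$$E(u,B)=N(u-c_B(u),B).$$
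Then $\inf_cN(u-c,B)\le E(u,B)\le N(u,B)$. If $u\in L^2(B)$ vanishes a.e. outside $\Omega$, Hilbert space duality gives
$$\sup\{|\langle a,u\rangle|:a\text{ an atom on }B\}=c_n r^{-\alpha}E(u,B),\qquad c_n=|B(0,1)|^{1/2}.\tag{2.6}$$
The definitions also give the following.

**(∗)** If $u\in\mathrm{Sol}^*(B)$, then $u-c_B(u)\in\mathrm{Sol}^*(B)$. For a ball $B'\subset B$, subtracting $c_B(u)$ changes neither $E(u,B')$ nor the pairing of $u$ with an atom on $B'$.

Let $\mathcal B$ be either the family of all balls or the family of balls centered in $\Omega^c$. For $j\ge0$ put
$$\omega_j(\mathcal B)=\sup\{E(u,2^{-j}B):B\in\mathcal B,\ u\in\mathrm{Sol}^*(B),\ N(u,B)\le1\}\le2^{jn/2}.$$
For the family of all balls we write simply $\omega_j$.

**Lemma 2.2.**

1. *If $\omega_J(\mathcal B)<2^{-J\alpha}$ for one $J\ge1$, then $\omega_j(\mathcal B)\lesssim2^{-j\delta}$ for some $\delta>\alpha$.*
2. *For $0<\delta<1$, property $(H_\delta)$ is equivalent to $\omega_j\lesssim2^{-j\delta}$. It implies $N(u,2^{-j}B)\lesssim N(u,B)$ for $u\in\mathrm{Sol}^*(B)$.*

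*Proof.* By (∗), $\omega_{i+j}(\mathcal B)\le\omega_i(\mathcal B)\omega_j(\mathcal B)$. This proves part 1.

Property $(H_\delta)$ directly gives both estimates in part 2. Conversely, suppose $\omega_j\lesssim2^{-j\delta}$, and let $u\in\mathrm{Sol}^*(B)$ with $r=1$ and $N(u,B)\le1$. For $y\in\frac12B$, apply the hypothesis in $B(y,\frac12)$ to get $E(u,B(y,2^{-j}))\lesssim2^{-j\delta}$ for $j\ge1$. By Campanato's criterion, the limit of the means of $u$ over $B(y,2^{-j})$ defines a representative with $[u]_{\delta,\frac12B}\lesssim1$. If $y\notin\Omega$, then $E=N$ on these balls, so the limit is $0$. ∎

## 3. The area function on an arbitrary open set

**Proposition 3.1.** *Let $0<p\le1$, $f\in L^2(\Omega)$ and $F(y,t)=Q_tf(y)$. Then $\|f\|_{H^p_L}\approx\|F\|_{T^p}$, with constants depending only on $n,p,\Lambda$.*

*Proof.* Write $S_Lf=\widetilde{\mathcal A}F$, where $\widetilde{\mathcal A}$ is the conical functional with the normalization $|B(x,t)\cap\Omega|$. Cover $B(y,t)$ by $C_n$ balls $B'$ of radius $t/2$. If $x\in B'$, then $B'\subset B(x,t)$. Therefore
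$$\int_{B(y,t)\cap\Omega}\frac{dx}{|B(x,t)\cap\Omega|}\le C_n .$$
By Fubini's theorem, $\widetilde{\mathcal A}:T^2\to L^2(\Omega)$ is bounded. In (2.2), $\widetilde{\mathcal A}F_i$ vanishes outside $2B_i$, so $\|\widetilde{\mathcal A}F_i\|_{L^p(\Omega)}\lesssim1$. Summing gives $\|f\|_{H^p_L}\lesssim\|F\|_{T^p}$.

For the converse, note that $\mathcal AF\lesssim S_Lf$ on $\Omega$. Let $\theta>0$ be small, and put
$$\Gamma=\{(y,t):|B(y,t)\cap\Omega|\ge\theta|B(y,t)|\}.$$

*The part on $\Gamma$.* For $\lambda>0$ let $O=\{x\in\Omega:\mathcal AF(x)>\lambda\}$ and $O^*=\{M1_O>\theta/2\}$. Then $|O^*|\lesssim\theta^{-1}|O|$. If $(y,t)\in\Gamma$ and $B(y,t)\not\subset O^*$, then $|B(y,t)\cap(\Omega\setminus O)|\ge\frac\theta2|B(y,t)|$. By Fubini's theorem,
$$\int_{\mathbb R^n\setminus O^*}\mathcal A(F1_\Gamma)^2\le\frac2\theta\int_{\Omega\setminus O}(\mathcal AF)^2 .$$
Hence
$$|\{\mathcal A(F1_\Gamma)>\lambda\}|\lesssim_\theta|O|+\lambda^{-2}\int_{\Omega\cap\{\mathcal AF\le\lambda\}}(\mathcal AF)^2 .$$
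Integrating against $p\lambda^{p-1}d\lambda$ and using $p<2$, we get
$$\|F1_\Gamma\|_{T^p}\le C_\theta\|f\|_{H^p_L}.\tag{3.1}$$

*The part off $\Gamma$.* Fix $x$ and $t$. Cover the set $\{y\in B(x,t):(y,t)\notin\Gamma\}$ by at most $C_n$ balls $B(y_i,t/2)$ centered in it. Let $\eta_i\in C_c^\infty(B(y_i,t))$ be cutoffs equal to $1$ on these balls. The Faber–Krahn inequality states that $\|h\|_2\lesssim|U|^{1/n}\|\nabla h\|_2$ for $h\in W^{1,2}_0(U)$. Apply it to $\eta_iF(\cdot,t)$ on $U=B(y_i,t)\cap\Omega$. This yields
$$\int_{B(x,t)}|F|^21_{\Gamma^c}\,dy\lesssim\theta^{2/n}\int_{B(x,2t)}\big(|F|^2+t^2|\nabla_yF|^2\big)dy.\tag{3.2}$$
We have $F(\cdot,t)=t^2w(t^2)$, where $w(\tau)=Le^{-\tau L}f\in V$ solves $\partial_\tau w+Lw=0$. Testing this equation with $w$ times the square of a space-time cutoff gives the parabolic Caccioppoli inequality
$$\int_T^{2T}\!\!\int_{B(x,4T)}t^2|\nabla_yF|^2\,dy\,dt\lesssim\int_{T/2}^{2T}\!\int_{B(x,5T)}|F|^2\,dy\,dt.\tag{3.3}$$

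For $\varepsilon>0$ let $\mu(y,t)=(1+\varepsilon|y|+\varepsilon t)^{-n/p}$. On the larger box in (3.3) we have $\mu\approx\mu(x,T)$, uniformly in $\varepsilon$. That box also lies in the cone $|y-x|<10t$. Combining (3.2) with (3.3) and summing over $T\in2^{\mathbb Z}$, we obtain
$$\mathcal A(\mu F1_{\Gamma^c})(x)\lesssim\theta^{1/n}\mathcal A_{10}(\mu F)(x).$$
Together with (3.1), this gives
$$\|\mu F\|_{T^p}^p\le C_\theta^p\|f\|_{H^p_L}^p+C\theta^{p/n}\|\mu F\|_{T^p}^p,$$
where $C$ is independent of $\theta$ and $\varepsilon$.

The left side is finite. Indeed, by Hölder's inequality, the part of $\mu F$ where $1+|y|+t\approx2^j$ has $T^p$ quasi-norm at most $C_\varepsilon2^{-jn/2}\|F\|_{T^2}$. So we may choose $\theta$ small, absorb the last term, and let $\varepsilon\to0$. ∎

The usual molecular construction, as in [HMM], now applies.

**Lemma 3.2.** *Let $0<p\le1$, and let $f\in L^2(\Omega)$ satisfy $\|f\|_{H^p_L}<\infty$. Then $f=\sum_i\lambda_iLb_i$ in $L^2$, with $\|\lambda\|_{\ell^p}\lesssim\|f\|_{H^p_L}$. Each $b=b_i$ lies in $D(L)$, and there is a ball of radius $r$ such that, for all $j\ge0$ and $\ell>0$,*
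$$\|Lb\|_{L^2(U_j)}+r^{-1}\|\nabla b\|_{L^2(U_j)}+r^{-2}\|b\|_{L^2(U_j)}\le C_\ell\,2^{-j\ell}r^{n/2-n/p}.\tag{3.4}$$

*Proof.* The map $\pi F=8\int_0^\infty Q_tF(\cdot,t)\frac{dt}t$ is bounded from $L^2(\Omega\times(0,\infty),dy\,dt/t)$ to $L^2(\Omega)$. This follows by duality from the quadratic estimate for $L^*$. Decompose $F=Q_tf$ using Proposition 3.1 and (2.2). Then $f=\pi F=\sum\lambda_i\pi F_i$.

Since $L$ is closed, $\pi F_i=Lb_i$ with
$$b_i=8\int_0^{r_i}t^2e^{-t^2L}F_i(\cdot,t)\frac{dt}t .$$
For $j=0$, (3.4) follows from the boundedness of $\pi$, $e^{-t^2L}$ and $t\nabla e^{-t^2L}$, and the Cauchy–Schwarz inequality. For $j\ge1$, the Davies–Gaffney estimates bound the left side by
$$C\int_0^re^{-c4^jr^2/t^2}\|F_i(\cdot,t)\|_2\frac{dt}t\le C_\ell2^{-j\ell}\|F_i\|_{T^2}.\qquad∎$$

Put $u_k=\sum_{i\le k}\lambda_ib_i$, so that $Lu_k\to f$ in $L^2$. Since $p<q\le2$, (2.1) and (3.4) give
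$$\|\nabla u_k\|_q\lesssim\|f\|_{H^p_L}.\tag{3.5}$$
In the same way,
$$\|u_k\|_s\lesssim\|f\|_{H^p_L}\qquad\text{if }\ \tfrac ns=\tfrac np-2\ \text{ and }\ 0<s\le2.\tag{3.6}$$

**Lemma 3.3.** *Let $O$ be $\Omega$ or $\mathbb R^n$, and let $\frac n{n+1}<p\le1$. Suppose $m,g\in L^2(O)$ satisfy $m=\operatorname{div}g$ in $O$. Suppose also that, for a ball $B$ of radius $r$ and all $j\ge0$,*
$$\|m\|_{L^2(U_j)}+r^{-1}\|g\|_{L^2(U_j)}\le2^{-j(n+1)}r^{n/2-n/p}.$$
*Then $\|m\|_{H^p(O)}\lesssim1$.*

*Proof.* Take $r=1$, so that $\|m\|_2+\|g\|_1\lesssim1$. On $8B$ use $m^+\lesssim Mm$. Now let $x\in U_j\cap O$ with $j\ge3$, and let $t<\frac12\operatorname{dist}(x,O^c)$.

- If $t<2^{j-1}$, then $|\phi_t*m(x)|\lesssim M(m1_{U_{j-1}\cup U_j\cup U_{j+1}})(x)$.
- If $t\ge2^{j-1}$, integration by parts gives $|\phi_t*m(x)|\lesssim t^{-n-1}\|g\|_1\lesssim2^{-j(n+1)}$.

Thus $\int_{U_j\cap O}(m^+)^p\lesssim2^{j(n-(n+1)p)}$, which is summable. ∎

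**Proof of Theorem D.** For part 1, apply Lemma 3.3 to $Lb_i=\operatorname{div}(-A\nabla b_i)$ in $\Omega$, and use $f^+\le\sum|\lambda_i|(Lb_i)^+$.

Part 2 with $q>1$ is (3.5). Let $\frac n{n+1}<q\le1$. Apply Lemma 3.3, with $q$ in place of $p$, to $\partial_\nu b_i=\operatorname{div}(b_ie_\nu)$ in $\mathbb R^n$. The normalization matches (3.4) because $1-\frac np=-\frac nq$. Hence $\|\nabla u_k\|_{H^q(\mathbb R^n)}\lesssim\|\lambda\|_{\ell^q}\lesssim\|f\|_{H^p_L}$. ∎

## 4. Theorem A: the implications (a) ⇒ (b) ⇒ (c) ⇒ (d)

### (a) ⇒ (b)

We show that $(H_\delta)$ implies $(G_\delta)$, by a variant of Auscher's Morrey–Campanato bootstrap [Au].

Take $t=1$ and $\|g\|_2=1$. Put $v_k=(L^*)^ke^{-L^*}g$, so that $\|v_k\|_2\le C_k$ and $L^*v_k=v_{k+1}$. Fix $x\in\mathbb R^n$ and $k\ge0$, and let $B_j=B(x,2^{-j})$.

Let $z_j\in W^{1,2}_0(B_j\cap\Omega)$ be the Lax–Milgram solution of $L^*z_j=v_{k+1}$ in $B_j\cap\Omega$. Poincaré's inequality in $B_j$ gives $N(z_j,B_j)\lesssim4^{-j}N(v_{k+1},B_j)$. Write
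$$v_k=(v_k-z_0)+\sum_{j=1}^J(z_{j-1}-z_j)+z_J.$$
Here $v_k-z_0\in\mathrm{Sol}^*(B_0)$ and $z_{j-1}-z_j\in\mathrm{Sol}^*(B_j)$. Applying Lemma 2.2(2) to these terms gives
$$N(v_k,B_J)\lesssim C_k+\sum_{j=0}^J4^{-j}N(v_{k+1},B_j),\tag{4.1}$$
$$E(v_k,B_J)\lesssim2^{-J\delta}\Big(C_k+\sum_{j=0}^J2^{j(\delta-2)}N(v_{k+1},B_j)\Big).\tag{4.2}$$

Suppose that, for an integer $m\ge1$, we have $N(v_k,B_j)\lesssim_k2^{jm}$ for all $j$ and $k$. This is true for $m=n$, by the $L^2$ bound. By (4.1), it then holds with $m-1$ in place of $m$. After $n$ steps, $N(v_k,B_j)\lesssim_k1$.

Now (4.2) gives $E(v_0,B(x,2^{-J}))\lesssim2^{-J\delta}$ for all $x$ and all $J\ge0$. Balls of radius at least $1$ are controlled by $\|v_0\|_2\le1$. Campanato's criterion yields $[v_0]_{\delta,\mathbb R^n}\lesssim1$. If $x\notin\Omega$, then $N(v_0,B_J)=E(v_0,B_J)\to0$, so $v_0(x)=0$.

### (b) ⇒ (c)

By Theorem D(1), it remains to prove $\|f\|_{H^p_L}\lesssim\|f\|_{H^p(\Omega)}$.

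Let $w\in L^2$ be $\delta$-Hölder on $\mathbb R^n$ and vanish on $\Omega^c$. Let $a$ be an atom on a ball of radius $r$. Either $\int a=0$, or $w$ vanishes somewhere in the ball. In both cases
$$|\langle a,w\rangle|\lesssim\min\{r^{\delta-\alpha}[w]_\delta,\ r^{-\alpha-n/2}\|w\|_2\}\le[w]_\delta+\|w\|_2.\tag{4.3}$$
Since $Q_t^*=e^{-t^2L^*/2}\,t^2L^*e^{-t^2L^*/2}$, the conclusion of $(G_\delta)$ also holds for $Q_t^*g$. By duality,
$$\|Q_ta\|_2\lesssim r^{\delta-\alpha}t^{-\delta-n/2},\qquad\sup_a\|Q_ta\|_2<\infty\ \text{ for each }t.\tag{4.4}$$

*Single atoms.* Take $r=1$ and $F=Q_ta$. Choose $\sigma\in(0,1)$ with $\sigma(\delta+\frac n2)>\alpha+\frac n2$. For $j\ge2$ so large that $2^{\sigma j}\le2^{j-1}$, the Davies–Gaffney estimate and (4.4) give
$$\int_{U_j}(\mathcal AF)^2\lesssim\int_0^{2^{\sigma j}}e^{-c4^j/t^2}\frac{dt}t+\int_{2^{\sigma j}}^\infty t^{-2\delta-n}\frac{dt}t\lesssim2^{-j\sigma(2\delta+n)}.$$
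For the finitely many other $j$, use $\|F\|_{T^2}\lesssim1$. Since $n(1-\frac p2)=p(\alpha+\frac n2)$, (2.1) gives $\|F\|_{T^p}\lesssim1$. By Proposition 3.1, $\|a\|_{H^p_L}\lesssim1$.

*Sums of atoms.* Decompose $f\in L^2\cap H^p(\Omega)$ as in (2.4). Let $w=Q_t^*g$ with $g\in L^2(\Omega)$. This function is uniformly continuous, lies in $L^2$ and vanishes on $\Omega^c$. Hence $(1-\varepsilon/|w|)_+w$ has compact support in $\Omega$. The map $z\mapsto(1-\varepsilon/|z|)_+z$ is $1$-Lipschitz. Mollifying, we find $w_k\in C_c^\infty(\Omega)$ with $w_k\to w$ in $L^2$ and $[w_k]_\delta\le[w]_\delta$.

By (4.3) and dominated convergence, the identity $\langle f,w_k\rangle=\sum\lambda_i\langle a_i,w_k\rangle$ passes to the limit. Thus $Q_tf=\sum\lambda_iQ_ta_i$, and the series converges in $L^2$ by (4.4). Minkowski's inequality gives $S_Lf\le\sum|\lambda_i|S_La_i$. Therefore $\|f\|_{H^p_L}\lesssim\|\lambda\|_{\ell^p}\lesssim\|f\|_{H^p(\Omega)}$.

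### (c) ⇒ (d)

This is immediate from Theorem D(2), since $q>1$.

## 5. Theorem A: the implication (d) ⇒ (a)

**Proposition 5.1.** *Let $0<p\le1$ with $n-2+\alpha>0$, and define $s$ by $\frac ns=n-2+\alpha$. Let $\mathcal B$ be either family of balls from Section 2. Suppose there is $C_0$ such that, for every atom $a$ on a ball of $\mathcal B$, there are $v_k\in D(L)$ with*
$$Lv_k\to a\ \text{ in }L^2,\qquad\|v_k\|_s\le C_0 .$$
*Then $\omega_j(\mathcal B)\lesssim2^{-j\delta}$ for some $\delta>\alpha$.*

*Proof.* For an atom $a$ on $B=B(x,r)\in\mathcal B$, put $R_j=2^jr$ and
$$\gamma_j(a)=R_j^\alpha\sup\{|\langle a,u\rangle|:u\in\mathrm{Sol}^*(2^jB),\ N(u,2^jB)\le1\}.$$
By (2.6),
$$\sup_{B,a}\gamma_j(a)=c_n2^{j\alpha}\omega_j(\mathcal B).\tag{5.1}$$

*Step 1: summability over scales.* We claim that, uniformly in $B$, $a$ and $J\ge3$,
$$\sum_{j=3}^J\gamma_j(a)^s\lesssim1.\tag{5.2}$$

Let $z_k\in W^{1,2}_0(2^JB\cap\Omega)$ solve $Lz_k=Lv_k-a$ in $2^JB\cap\Omega$. Then $z_k\to0$ in $W^{1,2}$. We have $s\le\frac n{n-2}$ if $n\ge3$, and $s<\infty$ if $n=2$. So $z_k\to0$ in $L^s$ by Sobolev's inequality. For $k$ large, $v=v_k-z_k\in V$ therefore satisfies $\|v\|_s\lesssim1$ and
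$$\mathfrak a(v,\varphi)=\langle a,\varphi\rangle\qquad\text{for all }\varphi\in V\text{ with compact support in }2^JB.$$
In particular, $v\in\mathrm{Sol}(2^JB\setminus\overline B)$.

Fix $3\le j\le J$, write $R=R_j$, and let $u$ be as in the definition of $\gamma_j(a)$. Take a cutoff $\eta\in C_c^\infty(B(x,\frac34R))$ equal to $1$ on $B(x,\frac12R)$. We have $\mathfrak a(\eta v,u)=0$, so
$$\langle a,u\rangle=\mathfrak a(v,\eta u)-\mathfrak a(\eta v,u)=\int\bar u\,A\nabla v\cdot\nabla\eta-\int v\,A\nabla\eta\cdot\overline{\nabla u}.$$
Both integrands are supported in $Z'=\{\frac12R\le|y-x|\le\frac34R\}$. By (2.5),
$$\|u\|_{L^2(Z')}+R\|\nabla u\|_{L^2(Z')}\lesssim R^{n/2}.$$
Put $Z_j=\{\frac14R<|y-x|<R\}$. Apply Lemma 2.1 on boundedly many balls of radius $R/4$ centered in $Z'$, whose concentric halves cover $Z'$. This gives
$$\|v\|_{L^2(Z')}+R\|\nabla v\|_{L^2(Z')}\lesssim R^{n/2-n/s}\|v\|_{L^s(Z_j)}.$$
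Consequently
$$|\langle a,u\rangle|\lesssim R^{n-2-n/s}\|v\|_{L^s(Z_j)}=R^{-\alpha}\|v\|_{L^s(Z_j)},$$
that is, $\gamma_j(a)\lesssim\|v\|_{L^s(Z_j)}$. Each point lies in at most two of the annuli $Z_j$, and (5.2) follows.

*Step 2: almost monotonicity.* By (5.1), (5.2) and the trivial bound for $j\le2$,
$$\omega_j(\mathcal B)\lesssim2^{-j\alpha}\qquad(j\ge0).$$
Let $j\le J$, and let $u\in\mathrm{Sol}^*(2^JB)$ with $N(u,2^JB)\le1$. By (∗), the function $\tilde u=u-c_{2^jB}(u)$ belongs to $\mathrm{Sol}^*(2^jB)$ and satisfies $\langle a,\tilde u\rangle=\langle a,u\rangle$. Also $N(\tilde u,2^jB)\le\omega_{J-j}(\mathcal B)$. Hence
$$|\langle a,u\rangle|\le\omega_{J-j}(\mathcal B)R_j^{-\alpha}\gamma_j(a)\lesssim R_J^{-\alpha}\gamma_j(a).$$
Thus $\gamma_J(a)\lesssim\gamma_j(a)$ for all $j\le J$.

*Step 3: the gain.* Inserting Step 2 into (5.2) gives $(J-2)\gamma_J(a)^s\lesssim1$. By (5.1),
$$2^{J\alpha}\omega_J(\mathcal B)\lesssim(J-2)^{-1/s}\longrightarrow0 .$$
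Lemma 2.2(1) completes the proof. ∎

The excluded case $n=2$, $p=1$ needs a separate argument.

**Lemma 5.2.** *Let $n=2$. Suppose that*
$$E(w,B)\lesssim\|\nabla w\|_{L^2(\mathbb R^2)}\qquad\text{for all }w\in V\text{ and all balls }B.\tag{5.3}$$
*Then $\delta_*>0$.*

*Proof.* Let $u\in\mathrm{Sol}^*(B)$ with $N(u,B)\le1$. Write $B_j=2^{-j}B$, and take cutoffs $\eta_j\in C_c^\infty(B_j)$ equal to $1$ on $B_{j+1}$. By (2.5), $\|\nabla(\eta_0u)\|_2\lesssim1$. Applying (5.3) to $\eta_0u$ shows that $\omega_j\lesssim1$ for all $j$. Fix $J\ge1$.

Suppose first that $B_J\not\subset\Omega$. Then $N(u,B_j)=E(u,B_j)\lesssim1$ for $j\le J$. The function $\eta=\frac1J\sum_{j=0}^{J-1}\eta_j$ equals $1$ on $B_J$, and the $\nabla\eta_j$ live on disjoint annuli. By (5.3) and (2.5),
$$E(u,B_J)^2\lesssim\|u\nabla\eta\|_2^2\lesssim J^{-2}\sum_{j<J}N(u,B_j)^2\lesssim J^{-1}.$$
Hence $E(u,B_{2J})\le\omega_JE(u,B_J)\lesssim J^{-1/2}$.

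Suppose now that $B_J\subset\Omega$. We use Widman's hole filling [Wi]. For $j\ge J$, apply (2.5) to $u$ minus its mean over $B_j\setminus B_{j+1}$, and then Poincaré's inequality on this annulus. This gives $\int_{B_{j+1}}|\nabla u|^2\le C\int_{B_j\setminus B_{j+1}}|\nabla u|^2$, and so
$$\int_{B_{j+1}}|\nabla u|^2\le\frac C{C+1}\int_{B_j}|\nabla u|^2 .$$
Since $\|\nabla u\|_{L^2(B_1)}\lesssim1$, Poincaré's inequality yields $E(u,B_{2J})\lesssim\kappa^J$ for some $\kappa<1$.

In both cases the bound tends to $0$, so $\omega_{2J}\to0$. Apply Lemma 2.2 with $\alpha=0$. ∎

**Proof of (d) ⇒ (a).** By (d) and (2.3), for each atom $a$ there are $v_k\in D(L)$ with $Lv_k\to a$ in $L^2$ and $\|\nabla v_k\|_q\lesssim1$.

If $n-2+\alpha>0$, then $1<q<n$. Sobolev's inequality gives $\|v_k\|_s\lesssim1$, where $\frac ns=\frac nq-1=n-2+\alpha$. Proposition 5.1 and Lemma 2.2(2) give $(H_\delta)$ for some $\delta\in(\alpha,1)$.

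Otherwise $n=q=2$ and $\alpha=0$. Then $|\langle a,w\rangle|=\lim|\mathfrak a(v_k,w)|\lesssim\|\nabla w\|_2$ for $w\in V$. By (2.6) this is (5.3), and Lemma 5.2 applies. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### Part 1

For real operators, the link between boundary Hölder decay and (CDC) is known; see [An], [Ai] and [CH].

*Necessity, for complex $A$.* Assume $\delta_*>0$ and fix $j$ with $\omega_j\le\frac12$. By dilation it suffices to consider $B=B(\xi,1)$ with $\xi\notin\Omega$. Let $\varphi$ be admissible for $\operatorname{cap}(\overline B\setminus\Omega,2B)$, and put $\varepsilon=\|\nabla\varphi\|_2$.

Let $z\in W^{1,2}_0(B\cap\Omega)$ satisfy $\mathfrak a(\psi,z)=\mathfrak a(\psi,\varphi)$ for all $\psi\in W^{1,2}_0(B\cap\Omega)$. Then $u=1-\varphi+z\in\mathrm{Sol}^*(B)$, and Poincaré's inequality gives $N(u-1,B)\le C\varepsilon$. Hence
$$1\le N(u,2^{-j}B)+N(u-1,2^{-j}B)\le\tfrac12(1+C\varepsilon)+C2^{jn/2}\varepsilon .$$
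So $\varepsilon\gtrsim1$, which is (CDC).

*Sufficiency for $n=2$.* We verify (5.3), and by density we may take $w\in C_c^\infty(\Omega)$. For balls contained in $\Omega$, it is Poincaré's inequality. Any other ball lies in a ball $B$ of twice the radius centered in $\Omega^c$.

Let $m$ be the mean of $w$ over $2B$, and let $\eta\in C_c^\infty(2B)$ be a cutoff equal to $1$ near $\overline B$. If $m\ne0$, then $\eta\operatorname{Re}(1-w/m)$ is admissible for $\operatorname{cap}(\overline B\setminus\Omega,2B)$. So (CDC) and Poincaré's inequality give $|m|\lesssim\|\nabla w\|_2$, and then $N(w,B)\lesssim\|\nabla w\|_2$. Lemma 5.2 gives $\delta_*>0$.

*Sufficiency for real $A$.* We use the classical estimates of De Giorgi–Nash–Moser and Maz'ya; see [GT, Chapter 8] and [GZ], and also [BCE, Theorem 1.2]. Under (CDC), there is $\beta>0$ such that every $u\in\mathrm{Sol}^*(B(x,r))$ with $N(u,B(x,r))\le1$ satisfies, for $\rho\le r/2$:

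- $\sup_{B(x,\rho)}|u|\lesssim1$;
- $\operatorname{osc}_{B(x,\rho)}u\lesssim(\rho/r)^\beta$ if $B(x,r)\subset\Omega$;
- $\sup_{B(x,\rho)}|u|\lesssim(\rho/r)^\beta$ if $x\notin\Omega$.

Take $B=B(x,1)$ and $J\ge3$. If $2^{-J}B\subset\Omega$, the first two estimates give $E(u,2^{-2J}B)\lesssim2^{-J\beta}$. Otherwise pick $\xi\in2^{-J}B\setminus\Omega$. The third estimate in $B(\xi,\frac12)$, with $\rho=2^{1-J}$, gives the same bound. Hence $\omega_{2J}\to0$, and $\delta_*>0$ by Lemma 2.2.

### Part 2

The first chain of equivalences follows from part 1, Theorem A and [Sh]. Since (MDC) implies (CDC), the second follows once we show that (1.1) is equivalent to (MDC).

Clearly (MDC) gives (1.1) with $\kappa=2$. Conversely, assume (1.1), let $B$ be centered in $\Omega^c$, and put $X=(\kappa+1)B\setminus\Omega$. Then $M1_X\gtrsim1$ on $B\cap\Omega$. The weak type $(1,1)$ inequality gives $|B\cap\Omega|\lesssim|X|$. Hence $|B|\lesssim|X|$, which is (MDC).

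### Part 3

For real $A$, the kernel is continuous on $\Omega\times\Omega$ by Nash's theorem. It satisfies $0\le K_t(x,y)\le Ct^{-n/2}e^{-c|x-y|^2/t}$ on every open set [Ou, Chapter 6].

Let $0<\delta<\delta'<\delta_*$. By Section 4, $(G_{\delta'})$ holds. Apply it to $K_t(x,\cdot)=e^{-tL^*/2}K_{t/2}(x,\cdot)$, using $\|K_{t/2}(x,\cdot)\|_2\lesssim t^{-n/4}$. We get $[K_t(x,\cdot)]_{\delta',\mathbb R^n}\lesssim t^{-(n+\delta')/2}$. A weighted geometric mean of this bound and the Gaussian bound gives (1.2).

Conversely, assume (1.2), and write $e^{-tL^*}g(y)=\int K_t(x,y)g(x)\,dx$. The Cauchy–Schwarz inequality gives $(G_\delta)$: use (1.2) when $|y-y'|\le\sqrt t/2$, and the Gaussian bound otherwise. Theorem A then gives $\alpha<\delta_*$ for every $\alpha\in[0,\delta)$. So $\delta\le\delta_*$. ∎

**Remark.** For real $A$ on a bounded NTA domain we have $\delta_*>0$, so $K_t(x,\cdot)$ is continuous on $\mathbb R^n$. The estimate of [YY, Theorem 1.1] therefore extends to (1.2), by stopping the segment from $y$ to $y'$ where it first leaves $\Omega$. Thus their exponent satisfies $\delta_0\le\delta_*$, and Theorems A and B contain their identification of $H^p_L$.

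## 7. Proof of Theorem C

Suppose $H^p_L=H^p(\Omega)$. Here $\alpha\ge1$, so $s=\frac n{n-2+\alpha}\le2$. Let $\mathcal B$ be the family of balls centered in $\Omega^c$. By (2.3), atoms on these balls satisfy $\|a\|_{H^p_L}\lesssim1$. By (3.6), Proposition 5.1 applies. Hence $\omega_j(\mathcal B)\lesssim2^{-j\delta}$ for some $\delta>\alpha\ge1$.

Fix $0\le g\in C_c^\infty(\Omega)$ with $\int g=1$. Let $u=(L^*)^{-1}g$ and $r_0=\operatorname{dist}(\operatorname{supp}g,\partial\Omega)$. For $\xi\in\partial\Omega$ we have $u\in\mathrm{Sol}^*(B(\xi,r_0))$. The decay estimate and (2.5) give
$$N(u,B(\xi,r))+rN(\nabla u,B(\xi,r))\le C_gr^\delta\qquad(\xi\in\partial\Omega,\ r\le r_0/2).\tag{7.1}$$

*The Laplacian.* If $A=I$, choose $x_0$ with $g(x_0)>0$. Then $u$ is positive and superharmonic in $B(x_0,d(x_0))$. Hopf's barrier gives $u(y)\ge c\,(d(x_0)-|y-x_0|)$ there. Let $\xi$ be a point where this ball touches $\partial\Omega$. Then $N(u,B(\xi,r))\ge c'r$ for small $r$. This contradicts (7.1), since $\delta>1$.

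*General $A$.* Take any finite cover of $\partial\Omega$ by balls $B(\xi_i,r_i)$ with $\xi_i\in\partial\Omega$ and $r_i\le r_0/4$. Choose cutoffs $\eta_i\in C_c^\infty(B(\xi_i,2r_i))$ equal to $1$ on $B(\xi_i,r_i)$. The function $\chi=1_\Omega\prod_i(1-\eta_i)$ belongs to $C_c^\infty(\Omega)$ and equals $1$ on $\operatorname{supp}g$. By (7.1),
$$1=\mathfrak a(\chi,u)\lesssim\sum_ir_i^{-1}\int_{B(\xi_i,2r_i)}|\nabla u|\lesssim C_g\sum_ir_i^{\,n-2+\delta}.$$
Since $\partial\Omega$ is compact, it follows that $\mathcal H^{n-2+\delta}(\partial\Omega)>0$. Hence $\dim_H\partial\Omega\ge n-2+\delta>\frac np-2$, contrary to the hypothesis. ∎

## 8. Examples

Let $A=I$ and $0<\beta\le1$. Suppose that
$$\sup_{B(\xi,\rho)}|u|\lesssim(\rho/r)^\beta\sup_{B(\xi,r)}|u|\qquad\text{for all }\xi\notin\Omega,\ \rho<r,\ u\in\mathrm{Sol}^*(B(\xi,r)).$$
Together with the interior gradient estimate, this gives $\omega_j\lesssim2^{-j\beta}$, so $\delta_*\ge\beta$. In the other direction, at a planar corner of opening $\theta>\pi$, the solution $\rho^{\pi/\theta}\sin(\pi\varphi/\theta)$ shows that $\delta_*\le\pi/\theta$. Theorems A and C give the following, for $p\in(0,1]$.

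- On a bounded convex domain, comparison with half-spaces gives $\beta=1$. So $H^p_L=H^p(\Omega)$ exactly when $p>\frac n{n+1}$.
- On a polygon with largest interior angle $\theta\in(\pi,2\pi)$, comparison with sectors gives $\beta=\pi/\theta$. The identity holds exactly when $p>\frac{2\theta}{2\theta+\pi}$. For an L-shaped domain this means $p>\frac34$.
- On every simply connected proper planar domain, Beurling's projection theorem gives $\beta=\frac12$. The identity holds for all $p>\frac45$, however irregular the boundary is. On the slit disc it fails for every $p\le\frac45$.

## References

[Ai] H. Aikawa, *Hölder continuity of the Dirichlet solution for a general domain*, Bull. London Math. Soc. 34 (2002).

[An] A. Ancona, *On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$*, J. London Math. Soc. 34 (1986).

[Au] P. Auscher, *Regularity theorems and heat kernel for elliptic operators*, J. London Math. Soc. 54 (1996).

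[AE] P. Auscher, M. Egert, *Boundary Value Problems and Hardy Spaces for Elliptic Systems with Block Structure*, Birkhäuser, 2023; arXiv:2012.02448.

[AR] P. Auscher, E. Russ, *Hardy spaces and divergence operators on strongly Lipschitz domains of $\mathbb R^n$*, J. Funct. Anal. 201 (2003).

[BB] S. Bechtel, T. Böhnlein, *Hardy spaces adapted to elliptic operators on open sets*, arXiv:2311.13316.

[BCE] T. Böhnlein, S. Ciani, M. Egert, *Gaussian estimates vs. elliptic regularity on open sets*, arXiv:2307.03648.

[BDL] T. A. Bui, X. T. Duong, F. K. Ly, *Maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure and applications*, arXiv:1804.01347.

[CH] M. Cao, P. Hidalgo-Palencia, J. M. Martell, C. Prisuelos-Arribas, Z. Zhao, *Elliptic operators in rough sets, and the Dirichlet problem with boundary data in Hölder spaces*, arXiv:2311.03270.

[CMS] R. Coifman, Y. Meyer, E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).

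[Da] R. Datko, *Uniform asymptotic stability of evolutionary processes in a Banach space*, SIAM J. Math. Anal. 3 (1972).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[GZ] R. Gariepy, W. Ziemer, *A regularity condition at the boundary for solutions of quasilinear elliptic equations*, Arch. Rational Mech. Anal. 67 (1977).

[HMM] S. Hofmann, S. Mayboroda, A. McIntosh, *Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[Mc] A. McIntosh, *Operators which have an $H_\infty$ functional calculus*, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986).

[Mi] A. Miyachi, *$H^p$ spaces over open subsets of $\mathbb R^n$*, Studia Math. 95 (1990).

[Ou] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.

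[Sh] S. Shaabani, *Extension domains for Hardy spaces*, arXiv:2208.06684.

[Wi] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971).

[YY] S. Yang, D. Yang, *Heat kernels and Hardy spaces on non-tangentially accessible domains with applications to global regularity of inhomogeneous Dirichlet problems*, arXiv:2201.03730.
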